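# Strength and entanglement range of analogue Hawking correlations in a condensate with atom losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that atom losses deepen the density correlations across a sonic horizon. The effect was attributed to stimulated Hawking radiation, and the fate of entanglement was left open. We treat both questions analytically, in Bogoliubov theory with slow losses of any order and an arbitrary horizon profile. For a fixed flow, heating raises the weight of the correlation signal only above a threshold Hawking temperature, and otherwise lowers or inverts it. The simulated flow lies far below this threshold, but we find an increase caused by the drift of its mean field. We also obtain a necessary and sufficient condition for Hawking phonons to remain entangled with the interior. For a smooth horizon, entanglement is lost at all frequencies once the accumulated noise temperature reaches $0.557\,T_H$, and this constant is optimal. Counting the lost atoms restores it.

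## I. Introduction

A fluid that accelerates through the speed of sound emits an analogue of Hawking radiation [1]. In a Bose-Einstein condensate, the emitted phonons and their partners produce a band of negative density correlations, the Hawking tongue [2,3], on which the experimental observations rest [4].

Inelastic collisions remove atoms from such a condensate and create phonons of their own [5]. Palan and Wüster [6] included one-, two- and three-body losses in truncated Wigner simulations of one flow and found that the contrast of the tongue increases. They conjectured that loss-induced heating stimulates additional radiation. As a next step they proposed to study the Cauchy-Schwarz inequality, whose violation identifies spontaneous emission.

Several ingredients for a theory are available. Scattering at a loss-free horizon is well understood [7-9], including its low-frequency limit [10,11]. Heating by losses is known for gases without a horizon [12-14], as is the resulting decay of phonon squeezing [15]. The entanglement of Hawking pairs has been studied with thermal input [16-18], with model environments [19], with a prescribed attenuation [20], and recently between spatial regions [21]. Robertson and Parentani [19] found it robust against dissipation at short wavelengths. Atom loss behaves differently, because its noise is strongest at the long wavelengths of the outgoing radiation.

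In this article we combine these ingredients to obtain the quantum state of the radiation from a lossy condensate. From it we derive the weight of the tongue in closed form, which decides when the conjecture of Ref. [6] holds. We then determine when the Cauchy-Schwarz inequality is violated, and find an optimal bound on the distance over which the violation survives. All numbers quoted are evaluations of these formulas.

Section II introduces the model and gives the outgoing state. Section III treats density correlations, and section IV treats entanglement. The derivations are collected in appendices A to E.

## II. Bogoliubov theory of a sonic black hole with losses

We consider a one-dimensional gas of atoms of mass $m$, with potential $V$ and interaction strength $U$. Losses of $j$ atoms at a time enter through the master equation

$$
\partial_t\hat\varrho=-\frac i\hbar[\hat H,\hat\varrho]+\sum_jL_j\int dx\left(\hat\Psi^j\hat\varrho\hat\Psi^{\dagger j}-\tfrac12\{\hat\Psi^{\dagger j}\hat\Psi^j,\hat\varrho\}\right).\tag{1}
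$$

The mean field has density $\rho$, velocity $v>0$ and speed of sound $c=\sqrt{U\rho/m}$. Two rates appear,

$$
\gamma=\sum_jjL_j\rho^{j-1},\qquad \Gamma=\sum_jj^2L_j\rho^{j-1}.\tag{2}
$$

The first is the loss rate per atom, and the second governs the fluctuations. For a single loss process $\Gamma=j\gamma$.

The horizon lies near $x=0$. Subscripts $u$ and $d$ denote values just outside the horizon region, on its subsonic upstream side and its supersonic downstream side. We make three assumptions.

1. The gas is dilute, so that fluctuations obey linear equations.
2. Losses are slow. We scale all $L_j$ by $\epsilon$ and keep the leading order as $\epsilon\to0$ at fixed $\epsilon t$ and $\epsilon x$. The fraction of atoms lost may be large, and the horizon may be arbitrarily steep.
3. There is one stable horizon, without a zero-frequency resonance. Near it the mean field follows a stationary flow without downstream density undulation, and elsewhere it varies smoothly. The incoming modes start in their vacuum.

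Explicit examples will use a *frozen geometry*, in which $U$ is raised in proportion to $1/\rho(t)$, so that $v(x)$ and $c(x)$ stay fixed and $\Gamma$ is uniform. This gives an exact mean-field solution for any stationary flow with one-body loss. It does so for all $j$ in the flat profile of Refs. [3,6], where $\rho$, $v$ and $V+U\rho$ are uniform.

Below a cutoff $\omega_{\max}$, the horizon couples three incoming and three outgoing modes of frequency $\omega$ [7,8]:

$$
(\hat b_H,\hat b_C,\hat b_P^\dagger)^T=S\,(\hat b_1,\hat b_2,\hat b_3^\dagger)^T,\qquad S\sigma S^\dagger=\sigma=\mathrm{diag}(1,1,-1).\tag{3}
$$

Mode 1 is sound arriving from upstream. Modes 2 and 3 are short waves arriving from the interior. Their wave numbers tend in magnitude to $k_0=2m\sqrt{v_d^2-c_d^2}/\hbar$ as $\omega\to0$. The outgoing modes are the Hawking phonon $H$, its partner $P$, and the companion $C$, which moves with the flow. We write $f_H=|S_{H3}|^2$ and $f_C=|S_{C3}|^2$ for the spontaneous spectra.

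Appendix A shows that along each ray the occupation $N$ of a mode obeys

$$
\frac{dN}{dt}=-\Gamma(N-\nu_k),\qquad \nu_k=\frac{(1-s_k)^2}{4s_k},\qquad s_k=\frac{\hbar|k|}{\sqrt{\hbar^2k^2+4m^2c^2}},\tag{4}
$$

as it does in a uniform gas [12-14]. Correlations between different rays are only damped. For radiation emitted at time $\tau$ and observed at time $t$, we define along each outgoing ray

$$
\Lambda_i(t)=\int_\tau^t\Gamma\,dt',\qquad a_i=\int_\tau^t\Gamma\,\nu_{k_i}\,e^{\Lambda_i(t')}dt'.\tag{5}
$$

The outgoing state is Gaussian. With $\hat A=(\hat b_H,\hat b_C,\hat b_P^\dagger)^T$, its covariance $\Sigma_{il}=\frac12\langle\{\hat A_i,\hat A_l^\dagger\}\rangle$ is

$$
\Sigma-\tfrac12=D\left[S\left(\mathsf N+\tfrac12\right)S^\dagger-\tfrac12+\mathrm{diag}(a_H,a_C,a_P)\right]D.\tag{6}
$$

Here $D=\mathrm{diag}(e^{-\Lambda_i/2})$, and $\mathsf N=\mathrm{diag}(N_1,N_2,N_3)$ contains the incoming occupations from Eq. (4). Both $\mathsf N$ and the loss-free matrix $S$ are evaluated at time $\tau$.

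## III. Density correlations

For $x\ne x'$, the normalized correlation function is $G_2-1=\langle\delta\hat\rho(x)\delta\hat\rho(x')\rangle/\rho\rho'$, where primes refer to $x'$. We label points $x<0<x'$ by the times $\tau$ and $\tau'$ at which the sound rays $dx/dt=v-c$ through them left the horizon. The tongue lies along $\tau=\tau'$.

Its strength depends on three impedances,

$$
Z_u=\frac{mc_u}{\rho_u},\qquad Z_d=\frac{mc_d}{\rho_d},\qquad Z_h=\frac{d\mu}{dJ}.\tag{7}
$$

The last is the derivative of the chemical potential with respect to the atom current $J$, along the undulation-free transonic flows at fixed $V$ and $U$. We take it to be positive and finite. The zero-frequency gray-body factor is $\mathcal T=4Z_uZ_h/(Z_u+Z_h)^2$, and we define $T_H$ for any profile by $\hbar\omega f_H\to\mathcal Tk_BT_H$ as $\omega\to0$.

On scales larger than the width of the tongue, appendix B gives

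$$
G_2-1=-\mathcal A\,\delta(\tau-\tau'),
$$

$$
\mathcal A=\frac{\mathcal Tk_BT_H(Z_u+Z_d)}{4\sqrt{Z_uZ_d}}\;\frac{|\partial_x\tau\,\partial_{x'}\tau'|}{m\sqrt{\rho c\rho'c'}}\;e^{-(\Lambda_H+\Lambda_P)/2}\;F.\tag{8}
$$

We call $\mathcal A$ the weight of the tongue. Its four factors describe spontaneous emission, propagation through the mean flow, damping and heating. The heating factor is

$$
F=1+2N_0-\chi\frac{T_{\rm in}}{T_H},\qquad \chi=\frac{(Z_u-Z_h)(Z_h-Z_d)}{2Z_h(Z_u+Z_d)}.\tag{9}
$$

Here $N_0$ is the common limit of $N_2$ and $N_3$ as $\omega\to0$, and $k_BT_{\rm in}$ is the limit of $\hbar\omega N_1$. Without losses and with equal impedances, Eq. (8) is the integral of the $\cosh^{-2}$ profile of Ref. [2].

### A. Effect of heating on the Hawking tongue

The term $2N_0$ in Eq. (9) is stimulated Hawking radiation. It is seeded by short waves, which losses heat only weakly. The last term comes from long sound waves, which are heated strongly. It has the *opposite* sign whenever $Z_h$ lies between $Z_u$ and $Z_d$.

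In a frozen geometry, Eq. (4) gives $N=q\nu_k$ with $q=1-\exp(-\int_0^\tau\Gamma dt)$. For mode 1 we use $\nu_k\simeq mc/2\hbar|k|$ and $\omega=(c_u+v_u)k$. Hence

$$
F=1+2q\nu_0\left(1-\frac{T_*}{T_H}\right),\qquad k_BT_*=\frac{\chi\,mc_u(c_u+v_u)}{4\nu_0},\tag{10}
$$

where $\nu_0=(1-s_0)^2/4s_0$ and $s_0=\sqrt{1-c_d^2/v_d^2}$. Heating therefore increases the weight of the tongue if and only if $T_H>T_*$. If $T_H<2\nu_0T_*/(1+2\nu_0)$, the weight eventually changes sign.

For the flat profile, a uniform density solves the mean-field equation at every $v$. Thus $Z_h=mv/\rho$ for any shape of the step, and

$$
\chi=\frac{(c_u-v)(v-c_d)}{2v(c_u+c_d)}>0.\tag{11}
$$

Reference [6] uses $(c_u,v,c_d)=(0.62,\,0.415,\,0.21)$ mm/s. These values give $2\nu_0=0.011$, $\chi=0.061$ and $k_BT_*=4.6\,mc_u^2$, whereas the surface gravity of that flow gives the estimate $k_BT_H\approx0.1\,mc_u^2$. At these velocities stimulation adds at most 1.1%, and the net effect of heating is a reduction, $F\approx1-q/2$.

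The waterfall flow [9], which models the experiments, has a single parameter $M=v_u/c_u$. Its downstream Mach number is $M^{-2}$. For one-body loss, appendix B gives

$$
F=1+q\,\frac{s_0^2(1-s_0)^2-(1-M)^2(1+M^3)}{2s_0^3},\qquad s_0=\sqrt{1-M^4}.\tag{12}
$$

The numerator has one zero in $0<M<1$, at $M\approx0.84$. The conjectured enhancement thus occurs precisely for downstream Mach numbers below about $1.43$. At $M=0.59$, the value used to model the experiment [18], we find $F=1-0.12\,q$.

Thermal terms were calculated for a sharp flat profile in Ref. [7], which describes the correlation pattern as reinforced by temperature. The sign in Eq. (9) concerns the integrated $H$–$P$ band, and can be checked directly. A slow incident wave changes $v$ at the horizon but leaves $\rho$ unchanged. Continuity of $\delta v$ then requires $c_u\delta\rho_H=c_d\delta\rho_P=-c_d\delta\rho_C$. The added $H$–$P$ correlation is positive and opposes the spontaneous one, while the added $H$–$C$ and $C$–$P$ correlations are negative.

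### B. Stronger correlations from the changing flow

In Ref. [6], $V$ and $U$ are held fixed, so the mean flow drifts as atoms disappear. Appendix C solves for this drift to first order in $\gamma t$. For $j$-body loss the result is

$$
\mathcal A=\mathcal A_0\,F\,\bigl[1+(K-j)\gamma(t-\tau)\bigr],\tag{13}
$$

$$
K=1+\frac{v+c_u}{2(v+c_d)}+\frac{3c_u}{2(c_u-v)}-\frac{3(c_u+c_d)}{4(v-c_d)}.\tag{14}
$$

Here $\mathcal A_0$ is the loss-free weight at flow velocity $v-\gamma c_u\tau$, and Eq. (10) for $F$ remains valid to this order. The constant $K$ accounts for the falling density and for the changing distance between neighboring rays.

For the velocities above, $K=3.33$. The weight therefore grows in flight for $j=1$, $2$ and $3$, which agrees in sign with the simulations. This growth also occurs for the earliest pairs, for which $F=1$, so it requires no heating. We do not claim a quantitative account of Ref. [6], or of its finite-temperature runs. Those simulations contain quench transients, a white hole and a spatial filter, and their losses go beyond first order.

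## IV. Cauchy-Schwarz inequality

For the state (6), the Hawking pair violates the Cauchy-Schwarz inequality if $|\langle\hat b_H\hat b_P\rangle|^2>\langle\hat b_H^\dagger\hat b_H\rangle\langle\hat b_P^\dagger\hat b_P\rangle$. This is equivalent to entanglement of the pair [16,17]. The damping factors in Eq. (6) cancel from the inequality. For early emission, where $\mathsf N=0$, the identity $|S_{P3}|^2=1+f_H+f_C$ turns it into

$$
f_H(1-a_H-a_P)>a_H(a_P+f_C).\tag{15}
$$

A measurement that includes the companion could reveal more. Appendix D shows that, for any incoming occupations, $H$ is entangled with the two interior modes if and only if

$$
\det\mathsf M<0,\qquad \mathsf M=\mathbf y\mathbf y^\dagger+S\mathsf NS^\dagger+\mathrm{diag}\left(a_H,\;a_C+e^{\Lambda_C},\;a_P-1\right),\tag{16}
$$

where $\mathbf y$ is the third column of $S$. It also shows that Eq. (16) always requires

$$
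f_H(1-a_H-a_P)>a_Ha_P.\tag{17}
$$

### A. Largest tolerable loss

Equation (17) demands $a_H+a_P<1$, however bright the horizon is. Since $a_H$ and $a_P$ diverge as $\omega\to0$, any loss removes the entanglement at the lowest frequencies.

In a frozen geometry $a_i=(e^\Lambda-1)\nu_{k_i}$. Both $|k_H|$ and $|k_P|$ increase with $\omega$, and $\nu_k$ decreases with $|k|$. No frequency is therefore entangled once

$$
\Lambda\ge\ln\left(1+\frac1{\nu_{k_H}+\nu_{k_P}}\right)\bigg|_{\omega=\omega_{\max}}.\tag{18}
$$

This bound includes the full dispersion and does not depend on the horizon profile. For the velocities of Ref. [6], one has $\hbar|k_H|=0.37\,mc_u$ and $\hbar|k_P|=1.83\,mc_d$ at $\omega_{\max}$, and the right side equals $0.72$. Since $\Lambda=j\ln[\rho(\tau)/\rho(t)]$, no pair stays entangled after about 51%, 30% or 21% of the atoms are lost during its flight, for $j=1$, $2$ or $3$.

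### B. Range of entanglement

The limit is much tighter for a smooth horizon with $k_BT_H\ll\hbar\omega_{\max}$, where the gravitational analogy holds. Its spectrum is a Planck distribution times a transmission probability [8,10], so $f_H\le1/(e^X-1)$ with $X=\hbar\omega/k_BT_H$.

For these long waves $\nu_k\simeq mc/2\hbar|k|\gg1$, so $a_i$ reaches one while $\Lambda_i$ is still negligible. Inserting $|k|=\omega/|v-c|$ and $dt=|dx|/|v-c|$ into Eq. (5) gives

$$
a_i=\frac{k_B\Theta_i}{\hbar\omega},\qquad k_B\Theta_i=\frac m2\int\Gamma c\,|dx|,\qquad i=H,P.\tag{19}
$$

The integral runs from the horizon to the detector. The noise temperature $\Theta_i$ measures the shot noise of the atoms lost along this path.

Let $\bar a=\sqrt{a_Ha_P}$. Since $a_H+a_P\ge2\bar a$, Eq. (17) implies $\bar a<1/2$ and $(1-\bar a)^2>\bar a^2e^X$. This is

$$
\frac{\sqrt{\Theta_H\Theta_P}}{T_H}<\frac X{1+e^{X/2}}.\tag{20}
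$$

The right side is maximal when $(X/2-1)e^{X/2}=1$. Let $W=0.2785$ be the solution of $We^W=1/e$. The maximum then lies at $X=2+2W$ and equals $2W$. Hawking phonons are thus separable from the interior *at every frequency* once

$$
\sqrt{\Theta_H\Theta_P}\ \ge\ 2W\,T_H\approx0.557\,T_H.\tag{21}
$$

Frequencies at which dispersion matters do not escape this conclusion. There $f_H$ is exponentially small, while $a_Ha_P$ decreases only as a power.

The constant in Eq. (21) is optimal. If $mc/\rho$ is uniform, mode 1 passes into $C$ without scattering, so $f_C=0$ and $f_H$ is exactly Planckian. For early emission and $\Theta_H=\Theta_P$, Eq. (15) then coincides with Eq. (20). The entangled frequencies form a window that closes at $\hbar\omega=2.557\,k_BT_H$, exactly when Eq. (21) is reached.

For detectors at $x$ and $x'$ in the uniform regions, entanglement therefore requires

$$
\sqrt{|x|\,x'}<\ell=\frac{4W\,k_BT_H}{m\sqrt{\Gamma_uc_u\Gamma_dc_d}}.\tag{22}
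$$

This range is shorter than the damping length $c/\Gamma$ by a factor of order $k_BT_H/mc^2$. The tongue remains almost undamped far beyond the point where its entanglement has gone. For three-body loss at a fixed Mach number profile, $\ell\propto\rho^{-2}$.

For uniform $mc/\rho$, appendix D extends Eq. (21) to the case where $\ell$ is comparable to the width of the horizon. It also shows that the entire fields of $H$ and $P$ waves beyond the two detectors are then separable, so that no other choice of wave packets helps.

### C. Recovery by counting lost atoms

Schemmer et al. [22] showed that a record of lost atoms can be used to remove loss-induced excitations by feedback. We apply this idea to Hawking pairs, for which processing the data afterwards is sufficient.

Suppose that each loss event is registered with probability $\eta$, and that its position and time are resolved on the scales of the modes. Appendix E constructs a linear estimate from this record, which is subtracted from each measured mode amplitude. For the corrected amplitudes, Eq. (4) becomes

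$$
\frac{dN}{dt}=-\Gamma\bigl[1-\eta(1-s_k)\bigr]N+(1-\eta)\Gamma\nu_k.\tag{23}
$$

The noise temperatures fall by the factor $1-\eta$, and the range grows to $\ell/(1-\eta)$. For $\eta=1$, both $\mathsf N$ and all $a_i$ vanish, and Eq. (15) reduces to $f_H>0$. The inequality is then violated at every emitted frequency and at every distance.

## V. Conclusions and outlook

We have obtained the state of analogue Hawking radiation to leading order in the loss rates, for any horizon profile and any order of loss. Heating affects the tongue through two competing terms, and Eq. (10) decides between them. For the flow of Ref. [6] it reduces the weight, while the drift of the mean field increases it. Entanglement survives precisely under condition (16), and for smooth horizons it has the finite range (22). A strong tongue is therefore not evidence that the pairs are still entangled.

Our treatment leaves out phonon interactions, quench transients and a second horizon. A direct numerical test would be to repeat the simulations of Ref. [6] with $U\propto1/\rho(t)$ and a step wide enough that $k_BT_H<0.05\,mc_u^2$. Equation (10) predicts that the weight of the tongue then changes sign at late times.

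## Appendix A: Bogoliubov treatment of losses

Equation (1) adds to the Heisenberg equation for $\hat\Psi$ the terms

$$
-\sum_j\left(\tfrac12jL_j\hat\Psi^{\dagger j-1}\hat\Psi^j\,dt+j\sqrt{L_j}\,\hat\Psi^{\dagger j-1}d\hat B_j\right),
$$

with independent vacuum noises $d\hat B_j$. We insert $\hat\Psi=e^{i\theta}(\sqrt\rho+\hat\phi)$, where $v=\hbar\partial_x\theta/m$. The mean field obeys $\partial_t\rho+\partial_x(\rho v)=-\gamma\rho$ and the usual Bernoulli equation. At first order in the fluctuations,

$$
d\hat\phi=-\frac i\hbar\left[(h+U\rho)\hat\phi+U\rho\,\hat\phi^\dagger\right]dt-\frac{\Gamma-\gamma}2\hat\phi^\dagger dt-\frac\Gamma2\hat\phi\,dt-\sqrt\Gamma\,d\hat B,\tag{A1}
$$

$$
h=-\frac{\hbar^2}{2m}\left(\partial_x^2-\frac{\partial_x^2\sqrt\rho}{\sqrt\rho}\right)-i\hbar\left(v\partial_x+\tfrac12\partial_xv\right).
$$

The noises have been combined into one, whose only nonzero product is $d\hat B(x)d\hat B^\dagger(x')=\delta(x-x')dt$.

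The first two terms of Eq. (A1) are Hamiltonian. The second is generated by $-\frac{i\hbar}4\int(\Gamma-\gamma)(\hat\phi^{\dagger2}-\hat\phi^2)dx$. Let the functions $(\mathcal U,\mathcal V)$ obey the equations that these two terms give for $(\hat\phi,\hat\phi^\dagger)$, with an additional gain $+\frac\Gamma2(\mathcal U,\mathcal V)$. All drift terms then cancel in $\hat b=\int(\mathcal U^*\hat\phi-\mathcal V^*\hat\phi^\dagger)dx$, leaving

$$
d\hat b=-\int\sqrt\Gamma\,(\mathcal U^*d\hat B-\mathcal V^*d\hat B^\dagger)\,dx .
$$

For any two such operators,

$$
\frac d{dt}\langle\hat b^\dagger\hat b'\rangle=\int\Gamma\,\mathcal V\mathcal V'^*dx,\qquad\frac d{dt}\langle\hat b\hat b'\rangle=-\int\Gamma\,\mathcal U^*\mathcal V'^*dx.\tag{A2}
$$

These relations hold for any loss rate.

For slow losses we choose outgoing wave packets of width $O(\epsilon^{-1/2})$ and propagate them backward in time. Dispersion preserves this order of width over times $O(\epsilon^{-1})$, so the background is uniform across a packet up to $O(\epsilon^{1/2})$. The packet follows its ray adiabatically, with the real local coefficients $\mathcal U_k\pm\mathcal V_k=s_k^{\pm1/2}$. In particular $\mathcal V_k^2=\nu_k$. The term proportional to $\Gamma-\gamma$ has no diagonal element in this real basis and adds no phase at leading order.

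The norm $\mathcal N=\int(|\mathcal U|^2-|\mathcal V|^2)dx$ grows at rate $\Gamma$, and $\int|\mathcal V|^2dx=\nu_k\mathcal N$. Equation (A2) then gives Eq. (4) for $N=\langle\hat b^\dagger\hat b\rangle/\mathcal N$.

Distinct packets are separated in space or oscillate relative to each other, so their cross terms in Eq. (A2) vanish in the limit. Their normalized correlations decay at half the sum of their rates. Crossing the horizon takes a time $O(\epsilon^{-1/2})$, during which losses contribute only $O(\epsilon^{1/2})$. The crossing is therefore described by the loss-free matrix $S$. Composing arrival, crossing and departure gives Eq. (6).

As a check, take a uniform gas at fixed $U$. Equation (4) gives $\dot y=\Gamma/2-(\Gamma-\gamma/2)y$ for the phonon temperature $y=k_BT/mc^2$. Its limit $j/(2j-1)$ agrees with Refs. [13,14].

## Appendix B: Low-frequency scattering

Low-frequency matching for general flows was developed in Refs. [10,11]. We use a form that displays the signs. The loss-free linear equations are

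$$
i\omega\,\delta\rho=\partial_x\delta J,\qquad i\omega m\,\delta v=\partial_x\delta\mu,\tag{B1}
$$

where $\delta J=v\delta\rho+\rho\delta v$, and $\delta\mu$ is the variation of $mv^2/2+U\rho-\hbar^2\partial_x^2\sqrt\rho/(2m\sqrt\rho)$.

As $\omega\to0$, both $\delta J$ and $\delta\mu$ become constant across the horizon region. Eliminating $\delta v$ leaves a real second-order equation for $\delta\rho$. Its homogeneous solutions are exponentials upstream and $e^{\pm ik_0x}$ downstream. The bounded solutions form a three-dimensional space, parametrized by $\delta J$, $\delta\mu$ and the decaying upstream amplitude. Absence of a zero-frequency resonance means that the three incoming amplitudes determine such a solution uniquely.

By Eq. (B1), a plane wave carries $\delta J=\omega\delta\rho/k$ and $\delta\mu=m\omega\delta v/k$. Short and evanescent waves thus carry neither in the limit. A sound wave of speed $v\pm c$ with current $J_i$ carries $\delta\mu=\pm ZJ_i$. It follows that

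$$
J_1+J_H=J_C+J_P=\delta J,\qquad Z_u(J_1-J_H)=Z_d(J_C-J_P)=\delta\mu.\tag{B2}
$$

A wave of normalized amplitude $A$ and group velocity $v_g$ has $|\delta\rho|=\sqrt{\rho s_k/|v_g|}\,|A|$. For sound waves we fix the phase by $J_i=\sqrt{\hbar\omega/2Z}\,A_i$.

If only mode 1 is incident, the limiting solution has no undulation. It is tangent to the family of stationary flows, so $\delta\mu=Z_h\delta J$. Solving Eq. (B2) gives

$$
S_{H1}=\frac{Z_u-Z_h}{Z_u+Z_h},\qquad S_{P1}=\sqrt{\frac{Z_u}{Z_d}}\,\frac{Z_d-Z_h}{Z_u+Z_h},\tag{B3}
$$

and $\mathcal T=1-S_{H1}^2$. If mode 2 or 3 is incident, then $J_1=0$ and

$$
\frac{S_{P2}}{S_{H2}}=\frac{S_{P3}}{S_{H3}}=\frac{Z_u+Z_d}{2\sqrt{Z_uZ_d}}.\tag{B4}
$$

These two solutions become complex conjugates at $\omega=0$, and their incoming normalizations are equal and finite. Hence $\hbar\omega|S_{H2}|^2$ and $\hbar\omega|S_{H3}|^2$ have the same finite limit, $\mathcal Tk_BT_H$. At emission we obtain

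$$
\hbar\omega\,\Sigma_{HP}\to\mathcal Tk_BT_H\frac{Z_u+Z_d}{2\sqrt{Z_uZ_d}}(1+2N_0)+k_BT_{\rm in}S_{H1}S_{P1}.\tag{B5}
$$

Dividing by the value for $N_0=T_{\rm in}=0$ gives Eq. (9).

An outgoing sound wave emitted at frequency $\omega$ has local wave number $\omega|\partial_x\tau|$. Its density fluctuation is

$$
\delta\hat\rho=\mp|\partial_x\tau|\int_0^\infty\frac{d\omega}{2\pi}\sqrt{\frac{\hbar\omega\rho}{2mc}}\left(\hat A_ie^{-i\omega\tau}+\text{h.c.}\right),\tag{B6}
$$

with the upper sign for $H$ and the lower for $P$. Smoothing over a length $O(\epsilon^{-1/2})$ retains only low frequencies. In the correlation of the two fields we may then use the limit (B5), multiplied by the damping factors of Eq. (6). The frequency integral gives $\delta(\tau-\tau')$, and Eq. (8) follows.

The waterfall has uniform $U$ and a downward potential step. From Ref. [9] we use $c_d=v_u$, $v_uv_d=c_u^2$, the step height $m(v_d-v_u)^2/2$, and

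$$
\hbar\omega f_H\to\frac{2mc_u^2\,M(1-M^4)^{3/2}}{(1+M)^2(1+M+M^2)^2}.
$$

At fixed step height $dv_d=dv_u$. Differentiating $J=mv_u^2v_d/U$ and $\mu=mv_u^2/2+mv_uv_d$ gives $Z_h/Z_d=(1+2M^2)/(2+M^2)$, while $Z_u/Z_d=M$. Therefore

$$
\chi=\frac{(1-M)^2(1-M+M^2)}{2(2+M^2)(1+2M^2)},\qquad\frac{k_BT_H}{mc_u^2}=\frac{(1-M^4)^{3/2}}{2(2+M^2)(1+2M^2)}.
$$

Inserting these into Eq. (10) gives Eq. (12). The ratio of the two terms in its numerator is

$$
\frac{(1+M^2)(1-s_0)^2}{1-2M+2M^2-M^3}.
$$

On $0<M<1$, the numerator of this ratio increases from zero and its denominator decreases to zero. It therefore equals one exactly once.

## Appendix C: Drift of the mean flow

In this appendix $\delta\rho$ and $\delta v$ denote changes of the mean field of the flat profile, to first order in $\gamma$. On either side of the horizon, $r_\pm=\frac12(\delta\rho/\rho\pm\delta v/c)$ obeys

$$
[\partial_t+(v\pm c)\partial_x]\,r_\pm=-\gamma/2.
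$$

The wave arriving from upstream is $r_+=-\gamma t/2$. At the horizon the flow remains in the stationary family, so $\delta\rho=0$ and $\delta v$ is continuous. This gives $\delta v=-\gamma c_ut$ there.

Consider side $s=u,d$ and the ray of speed $v-c_s$ emitted at $\tau$, after a flight time $\Delta=t-\tau$. On it $r_-=\frac\gamma2(c_u\tau/c_s-\Delta)$. Upstream, $r_+=-\gamma t/2$. Downstream, $r_+=-\frac\gamma2(c_u\tau_++c_dt-c_d\tau_+)/c_d$, where $\tau_+=\tau+2c_d\Delta/(v+c_d)$ is the emission time of the faster ray through the same point. With $p_s=(v+c_u)/(v+c_s)$, both cases give

$$
\frac{\delta\rho}\rho=-\gamma p_s\Delta,\qquad\delta(v-c)=-\gamma c_u\tau+\gamma c_s\left(1-\frac{p_s}2\right)\Delta.
$$

We integrate the ray velocity over $\Delta$ and differentiate at fixed $t$:

$$
-\partial_\tau x=v-c_s-\gamma c_u\tau+\gamma\Delta\left[c_u+c_s\left(1-\frac{p_s}2\right)\right].
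$$

Each side contributes a factor $|\partial_\tau x|^{-1}\rho^{-3/4}e^{-j\gamma\Delta/2}$ to Eq. (8). Expanding in $\gamma\Delta$ gives Eq. (13), with

$$
K=\sum_{s=u,d}\left[\frac{3p_s}4-\frac{c_u+c_s(1-p_s/2)}{v-c_s}\right].
$$

This simplifies to Eq. (14).

## Appendix D: Separability

A Gaussian state of one mode and any number of others is separable across that division if and only if its partial transpose is positive [23]. For the moments in Eq. (6), the uncertainty relation is $\Sigma\pm\sigma/2\ge0$. Transposing $H$ amounts to replacing $\sigma$ by $\sigma'=\mathrm{diag}(-1,1,-1)$.

The condition $\Sigma-\sigma'/2\ge0$ follows from $\Sigma-\sigma/2\ge0$. For the other condition we use $SS^\dagger=\sigma+2\mathbf y\mathbf y^\dagger$, which gives $\Sigma+\sigma'/2=D\mathsf MD$. The state is thus separable exactly when $\mathsf M\ge0$.

For $a_H,a_P>0$, the matrix $\mathsf M+\mathrm{diag}(0,0,1)$ is positive definite. Hence $\mathsf M$ has at least two positive eigenvalues, and the sign of the third is that of $\det\mathsf M$. This proves Eq. (16).

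For $\mathsf N=0$ and $z=a_C+e^{\Lambda_C}$, expansion of the determinant gives

$$
\frac{\det\mathsf M}z=a_Ha_P-f_H(1-a_H-a_P)+a_Hf_C\left(1-\frac{1-a_P}z\right).\tag{D1}
$$

The last term is nonnegative because $z\ge1$. If Eq. (17) fails, then $\mathsf M\ge0$ for $\mathsf N=0$. Adding the positive semidefinite matrix $S\mathsf NS^\dagger$ preserves this, so Eq. (17) is necessary for all $\mathsf N$.

We finally include losses inside a smooth horizon region with uniform $Z=mc/\rho$. Let $\kappa=2\pi k_BT_H/\hbar$, and take $\hbar\kappa/mc^2\to0$ with $\Gamma$ of order $\hbar\kappa^2/mc^2$. At times $1/\kappa\ll t\ll1/\Gamma$, damping, phase noise and drift are negligible. Equation (A1) then only adds to the continuity equation a noise $\zeta$ of covariance $\Gamma\rho\,\delta(x-x')\delta(t-t')$.

For uniform $Z$, the combination $\rho_-=\frac12(\delta\rho-\rho\delta v/c)$ decouples from the other sound branch:

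$$
\partial_t\rho_-+\partial_x[(v-c)\rho_-]=\zeta/2.
$$

Along a ray, the current $(v-c)\rho_-$ therefore gains $\frac12\int\zeta\,dx$. This addition is independent on different rays and has covariance

$$
\frac14\,\delta(\tau-\tau')\int\Gamma\rho\,|dx|=\frac{k_B\Theta}{2Z}\,\delta(\tau-\tau').\tag{D2}
$$

Here $\Theta$ is given by Eq. (19), and the integral is regular at the horizon.

Now take two regions filled by the radiation, lying beyond detector positions that satisfy Eq. (21). Since $\Theta$ grows with distance, the noise in each region is uniform white noise at the detector value plus an independent remainder. Extend the uniform part to all $\tau$ and add it to the loss-free state, which is a two-mode squeezed vacuum at each $\omega$.

By Eq. (21), the Cauchy-Schwarz inequality then holds at all $\omega$, so the normally ordered covariance is nonnegative. The state is thus a Gaussian mixture of product coherent states. Restriction to the two regions and addition of the remaining local noise preserve separability.

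## Appendix E: Treatment of the loss record

Counting $j$-body events measures the intensity of the output field $d\hat B_j+\sqrt{L_j}\hat\Psi^jdt$. We linearize this intensity and sum with weight $j$. The fluctuation in the registered number of lost atoms is then $\eta\sqrt{\Gamma\rho}\,dY$, with

$$
dY=\sqrt\Gamma(\hat\phi+\hat\phi^\dagger)dt+d\hat B+d\hat B^\dagger+\sqrt{\frac{1-\eta}\eta}\,dw.
$$

The real Wiener noise $dw$ describes the random detection of events.

For each normalized wave packet, let $dY_k$ be the projection of the record onto it. We define a classical amplitude $\beta$, initially zero, by

$$
d\beta=-\left(i\omega+\tfrac12\tilde\Gamma\right)\beta\,dt+\eta\mathcal V_k\sqrt\Gamma\,dY_k,\qquad\tilde\Gamma=\Gamma\left[1+2\eta\mathcal V_k(\mathcal U_k+\mathcal V_k)\right].
$$

Here $\omega$ is the frequency of the packet. At the horizon these amplitudes are transformed with $S$. The signal in $dY_k$ is $\sqrt\Gamma(\mathcal U_k+\mathcal V_k)(\hat b_k+\hat b_{-k}^\dagger)dt$, whose second term is nonresonant and drops out for slow losses. The corrected amplitude $\tilde b=\hat b_k-\beta$ then obeys

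$$
d\tilde b=-\left(i\omega+\tfrac12\tilde\Gamma\right)\tilde b\,dt-\sqrt\Gamma\left[(\mathcal U_k+\eta\mathcal V_k)d\hat B_k-(1-\eta)\mathcal V_kd\hat B_{-k}^\dagger+\sqrt{\eta(1-\eta)}\,\mathcal V_kdw_k\right].
$$

The source of $\langle\tilde b^\dagger\tilde b\rangle$ is $\Gamma\nu_k[(1-\eta)^2+\eta(1-\eta)]=(1-\eta)\Gamma\nu_k$. Together with $2\mathcal V_k(\mathcal U_k+\mathcal V_k)=s_k-1$, this gives Eq. (23).

The record commutes with all later observables of the gas. Subtracting $\beta$ is therefore a local displacement in each run, and a violation by the corrected amplitudes certifies entanglement of the state conditioned on the record.

## References

[1] W. G. Unruh, Phys. Rev. Lett. **46**, 1351 (1981).

[2] R. Balbinot, A. Fabbri, S. Fagnocchi, A. Recati and I. Carusotto, Phys. Rev. A **78**, 021603(R) (2008).

[3] I. Carusotto, S. Fagnocchi, A. Recati, R. Balbinot and A. Fabbri, New J. Phys. **10**, 103001 (2008).

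[4] J. Steinhauer, Nat. Phys. **12**, 959 (2016); J. R. Muñoz de Nova, K. Golubkov, V. I. Kolobov and J. Steinhauer, Nature **569**, 688 (2019).

[5] S. Wüster, Phys. Rev. A **78**, 021601(R) (2008).

[6] Y. Palan and S. Wüster, arXiv:2202.10835.

[7] A. Recati, N. Pavloff and I. Carusotto, Phys. Rev. A **80**, 043603 (2009).

[8] J. Macher and R. Parentani, Phys. Rev. A **80**, 043601 (2009).

[9] P.-É. Larré, A. Recati, I. Carusotto and N. Pavloff, Phys. Rev. A **85**, 013621 (2012).

[10] P. R. Anderson, R. Balbinot, A. Fabbri and R. Parentani, arXiv:1404.3224.

[11] A. Coutant and S. Weinfurtner, arXiv:1707.09664.

[12] J. Dziarmaga and K. Sacha, Phys. Rev. A **68**, 043607 (2003).

[13] P. Grišins, B. Rauer, T. Langen, J. Schmiedmayer and I. E. Mazets, Phys. Rev. A **93**, 033634 (2016); A. Johnson, S. S. Szigeti, M. Schemmer and I. Bouchoule, arXiv:1703.00322.

[14] I. Bouchoule, M. Schemmer and C. Henkel, SciPost Phys. **5**, 043 (2018).

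[15] D. Rätzel and R. Schützhold, arXiv:2101.05312.

[16] J. R. M. de Nova, F. Sols and I. Zapata, Phys. Rev. A **89**, 043808 (2014); New J. Phys. **17**, 105003 (2015).

[17] X. Busch and R. Parentani, arXiv:1403.3262.

[18] M. Isoard, N. Milazzo, N. Pavloff and O. Giraud, arXiv:2102.06175.

[19] F. C. Lombardo and G. J. Turiaci, arXiv:1208.0198; J. Adamek, X. Busch and R. Parentani, arXiv:1301.3011; S. Robertson and R. Parentani, arXiv:1506.02287.

[20] A. J. Brady, I. Agullo and D. Kranas, arXiv:2209.11317.

[21] S. M. Chandran and U. R. Fischer, arXiv:2604.02075.

[22] M. Schemmer, A. Johnson, R. Photopoulos and I. Bouchoule, Phys. Rev. A **95**, 043641 (2017).

[23] R. Simon, Phys. Rev. Lett. **84**, 2726 (2000); R. F. Werner and M. M. Wolf, Phys. Rev. Lett. **86**, 3658 (2001).
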